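\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
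\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal pointwise bounds]
{Optimal pointwise bounds for matrix coefficients of unitary representations of semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected semisimple group over a local field of characteristic $0$, acting rationally on a finite-dimensional vector space $V$. We determine the smallest function on $G$ that bounds the $K$-finite matrix coefficients of every unitary representation of $G\ltimes V$ in which $V$ fixes no non-zero vector. It is the maximum of finitely many positive spherical functions. When $G$ is quasi-split and $V$ is irreducible, it is the spherical coefficient of $L^2(G/P)$, where $P$ is the parabolic subgroup attached to the highest weights of $V$. We deduce the exact integrability exponent of these representations, and the best Kazhdan constant of each double coset $KgK$ for the pair $(G\ltimes V,V)$.
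\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $k$ is a local field of characteristic $0$ with its normalized absolute value (so $\abs{z}=z\bar z$ on $\CC$), $\mathbf G$ is a connected semisimple $k$-group of positive $k$-rank, and $G=\mathbf G(k)$. Algebraic groups are written in bold, their groups of $k$-points in italics, and their Lie algebras in gothic. Connected semisimple Lie groups with finite center are covered as well; see Remark \ref{re:lie}.

\subsection{Representations of $G\ltimes V$}
Let $V\neq0$ be a finite-dimensional $k$-rational representation of $\mathbf G$, and let $K$ be a good maximal compact subgroup of $G$ (Section \ref{sec:cartan}). We use the terminology of \cite{Wang}.

\begin{definition}
$V$ is \emph{excellent} if no non-compact almost $k$-simple factor of $G$ fixes a non-zero vector of $V$. Given a positive function $\Psi$ on $G$, a unitary representation $\Pi$ is \emph{$(K,\Psi)$ bounded on $G$} if
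\[
\abs{\langle\Pi(g)\xi,\eta\rangle}\le(\dim\langle K\xi\rangle)^{1/2}(\dim\langle K\eta\rangle)^{1/2}\,\Psi(g)
\]
for all $g\in G$ and all $K$-finite unit vectors $\xi,\eta$. We write $\mathcal R_V$ for the class of unitary representations of $G\ltimes V$ with no non-zero $V$-fixed vector.
\end{definition}

For $SL_2(k)\ltimes k^2$, the members of $\mathcal R_V$ are $(K,\Xi_G)$ bounded, where $\Xi_G$ is the Harish-Chandra function. This fact underlies the uniform estimates for higher rank groups in \cite{HT} and \cite{Oh}. Z.~J.~Wang \cite{Wang} treated every excellent $V$ and obtained the bound $\Xi_G^{1/m}$ for integers $m$ with $2m\ge p_{\rm W}$. For irreducible $V$ with $N$ distinct weights, $p_{\rm W}$ is the largest ratio between the coefficient of a simple root in the modular function of a minimal parabolic subgroup and its coefficient in $\frac12 3^{1-N}(\lambda_{\max}-\lambda_{\min})$. Here $\lambda_{\max},\lambda_{\min}$ are the highest and lowest weights, and $3^{1-N}$ becomes $3^{2-N}$ if the highest weight space is a line.

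By Mackey's theory the problem concerns the spaces $L^2(G/G_v)$, where $G_v$ is the stabilizer of $v\in V^*\setminus\{0\}$. For real groups such spaces have been much studied. Benoist and Kobayashi expressed the integrability exponent of $L^2(G/H)$ in terms of Lie algebras for reductive $H$ \cite{BK1}, and characterized temperedness for connected $H$ \cite{BK2,BK4}. Benoist and Liang \cite{BL}, building on \cite{LWW}, related the exponent to the volume growth of an arbitrary closed subgroup $H$. They also extended the Lie algebra formula to non-tempered $L^2(G/H)$ when $H$ has finitely many components. These results give an exponent for one subgroup at a time, and the stabilizers in a general $V$ are not classified.

We find the optimal bound itself, with no loss in the exponent or the constant, over every $k$. For quasi-split groups we show that the slowest decay always comes from the orbit of a highest weight vector.

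\subsection{Main results}
Let $\mathbf D$ be a maximal $k$-split torus, $\mathbf B\supset\mathbf D$ a minimal parabolic $k$-subgroup, and $\fa=X_*(\mathbf D)\otimes\RR$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $W$ the Weyl group, $\fa^+$ the closed positive chamber, and $\mu:G\to\fa^+$ the Cartan projection. With $m_\alpha=\dim_k\fg_\alpha$, put
\[
\rho=\frac12\sum_{\alpha\in\Phi^+}m_\alpha\alpha,\qquad
\rho_\fn(Y)=\frac12\sum_{\alpha\in\Phi^+}m_\alpha\abs{\alpha(Y)}\quad(Y\in\fa).
\]
For $\nu\in\fa^*$ let $\phi_\nu$ be the positive spherical function with parameter $\nu$, so that $\phi_0=\Xi_G$ and $\phi_\rho=1$ (Section \ref{sec:sph}). Weight vectors are always non-zero.

\begin{definition}\label{def:main}
For a $\mathbf D$-weight vector $v\in V^*$ and $Y\in\fa$ set
\[
\kappa_v(Y)=\frac12\sum_{\alpha\in\Phi}\abs{\alpha(Y)}\dim_k(\fg_\alpha v),\qquad
\kappa_V(Y)=\min_v\kappa_v(Y).
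\]
Only finitely many functions $\kappa_v$ occur. Set
\[
\cC_V=\{\nu\in\fa^*:\nu\le\rho_\fn-\kappa_V\text{ on }\fa\},\qquad
\Xi_V(g)=\max_{\nu\in\cC_V}\phi_\nu(g).
\]
\end{definition}

We shall see that $\cC_V$ is a polytope, and that the maximum is attained at a vertex.

\begin{theorem}\label{th:main}
$\Xi_V$ is the smallest function $\Psi$ such that every $\Pi\in\mathcal R_V$ is $(K,\Psi)$ bounded on $G$. More precisely:
\begin{enumerate}
\item Every $\Pi\in\mathcal R_V$ is $(K,\Xi_V)$ bounded on $G$.
\item There is $\Pi_0\in\mathcal R_V$ such that, for every $g\in G$, the supremum of $\abs{\langle\Pi_0(g)\xi,\eta\rangle}$ over $K$-fixed unit vectors $\xi,\eta$ equals $\Xi_V(g)$.
\item There are $C,d>0$ such that for all $g\in G$,
\[
C^{-1}e^{-\kappa_V(\mu(g))}\le\Xi_V(g)\le C(1+\norm{\mu(g)})^d e^{-\kappa_V(\mu(g))}.
\]
\end{enumerate}
\end{theorem}

If $V=\bigoplus V_i$ then $\Xi_V=\max_i\Xi_{V_i}$ (Remark \ref{re:sum}), so suppose now that $V$ is irreducible over $k$. Let $\mathbf T\supset\mathbf D$ be a maximal $k$-torus, and order its root system $\Sigma$ over $\bar k$ compatibly with $\Phi^+$. Let $\Sigma_V$ consist of the roots orthogonal to the highest weights of all irreducible constituents of $V\otimes\bar k$. Take the half sum of the positive roots in $\Sigma_V$, move it into the dominant chamber by the Weyl group of $\Sigma$, and restrict it to $\fa$. Call the result $\nu_V$.

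\begin{theorem}\label{th:hw}
Let $V$ be irreducible over $k$. Then $\Xi_V\le\phi_{\nu_V}$. If $\mathbf G$ is quasi-split, then $\kappa_V=\rho-\nu_V$ on $\fa^+$ and
\[
\Xi_V(g)=\phi_{\nu_V}(g)=\langle\pi_{G/P}(g)\xi_P,\xi_P\rangle .
\]
Here $P\supset B$ is the parabolic subgroup whose Levi factor has root system $\Sigma_V$, and $\xi_P$ is a $K$-fixed unit vector of the quasi-regular representation $\pi_{G/P}$ on $L^2(G/P)$.
\end{theorem}

Thus for a split group the optimal bound depends only on which walls contain the highest weight. For a quasi-split group, all members of $\mathcal R_V$ are tempered on $G$ exactly when $\Sigma_V=\emptyset$, since by \cite{CHH} temperedness means being $(K,\Xi_G)$ bounded. For archimedean $k$ this special case can also be extracted from \cite{BK4}. If $\mathbf G$ is not quasi-split, the inequality in Theorem \ref{th:hw} can be strict (Example \ref{ex:unitary}). The optimal bound is then given by Definition \ref{def:main}, and we have no closed formula for it in terms of highest weights.

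Next we determine exactly when a bound of the form considered in \cite{Wang} holds. A representation is \emph{strongly $L^r$} on $G$ if the matrix coefficients of a dense set of vectors lie in $L^r(G)$. Let $Y_1,Y_2,\dots$ be the basis of $\fa$ dual to the simple roots, and set
\[
p(G,V)=\max_j\frac{2\rho(Y_j)}{\kappa_V(Y_j)}\in[2,\infty].
\]

\begin{corollary}\label{cor:p}
$p(G,V)$ is finite if and only if $V$ is excellent. For real $q\ge2$ the following are equivalent:
\begin{enumerate}
\item $q\ge p(G,V)$;
\item every $\Pi\in\mathcal R_V$ is $(K,\Xi_G^{2/q})$ bounded on $G$;
\item every $\Pi\in\mathcal R_V$ is strongly $L^r$ on $G$ for all $r>q$.
\end{enumerate}
\end{corollary}

For fixed $G$ only finitely many functions $\kappa_V$ occur. Hence $p(G,V)$ is bounded over all excellent $V$, whereas $p_{\rm W}$ grows exponentially with the number of weights. For the adjoint representation of $SL_n(\RR)$, $n\ge3$, one has $p_{\rm W}=\lfloor n^2/4\rfloor\,3^{n^2-n-1}$ and $p(G,V)=n-1$. Further comparisons are in Section \ref{sec:ex}.

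Finally, for compact $Q\subset G$ let
\[
\tau(Q)=\inf_{\Pi\in\mathcal R_V}\ \inf_{\norm\xi=1}\ \max_{s\in Q}\norm{\Pi(s)\xi-\xi}
\]
be the best Kazhdan constant of $Q$ for the pair $(G\ltimes V,V)$.

\begin{proposition}\label{po:kaz}
For every $g\in G$ one has $\tau(KgK)=\sqrt{2-2\,\Xi_V(g)}$.
\end{proposition}

\section{Preliminaries on algebraic groups}

The letter $C$ denotes a positive constant which may change from line to line. If a split torus acts on a vector space $E$ with weights $\chi_1,\dots,\chi_r$, counted with multiplicity, we follow \cite{BK1,BK2} and write
\[
\rho_E(Y)=\frac12\sum_i\abs{\chi_i(Y)}
\]
for $Y$ in the real span of its cocharacters. In particular $\rho_\fg=2\rho_\fn$. The function $\rho_\fn$ is a $W$-invariant norm on $\fa$. It is the support function of $\conv(W\rho)$.

\subsection{Cartan and Iwasawa decompositions}\label{sec:cartan}
Write $\mathbf B=\mathbf Z\mathbf N$, with $\mathbf Z$ the centralizer of $\mathbf D$ and $\mathbf N$ the unipotent radical, and let $\bar{\mathbf N}$ be opposite to $\mathbf N$. Define $\log:Z\to\fa$ by $\chi(\log z)=\log\abs{\chi(z)}$ for all $k$-characters $\chi$ of $\mathbf Z$. Fix a $W$-invariant Euclidean norm on $\fa$.

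For archimedean $k$, the group $K$ is the fixed group of a Cartan involution preserving $D$. For non-archimedean $k$, it is the stabilizer of a special vertex in the apartment of $\mathbf D$. Every $g\in G$ lies in some $KzK$ with $z\in Z$ and $\log z\in\fa^+$, and in some $Kz'N$ with $z'\in Z$. We put $\mu(g)=\log z$ and $\iota(g)=\log z'$.

Fix $\varpi\in k$ with $\abs\varpi>1$. For a split torus $\mathbf A$ put $\Lambda_A=\{y(\varpi):y\in X_*(\mathbf A)\}$, a cocompact lattice in $A$. We use the following standard facts; see \cite{GV} for archimedean $k$ and \cite{BrT,Mac,Wal} otherwise.
\begin{enumerate}
\item[(G1)] $\norm{\mu(g_1g_2)}\le\norm{\mu(g_1)}+\norm{\mu(g_2)}$. For $c_1,c_2$ in a compact set, $\mu(c_1gc_2)-\mu(g)$ is bounded uniformly in $g$.
\item[(G2)] $\iota(g)\in\conv(W\mu(g))$.
\item[(G3)] For $g=ub\in KB$ one has $dg=e^{2\rho(\iota(b))}du\,d_lb$, where $d_l(zn)=dz\,dn$ is a left Haar measure on $B$ and $du$ has mass $1$.
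\item[(G4)] $\int_{\bar N}e^{-(1+\epsilon)\rho(\iota(\bar n))}d\bar n<\infty$ for every $\epsilon>0$.
\item[(G5)] If $\mathbf S$ is a connected reductive $k$-group with maximal split torus $\mathbf A$, there is a compact $\Omega\subset S$ with $S=\Omega\Lambda_A\Omega$, and $\vol(\Omega a\Omega)\le Ce^{\rho_\fs(\log a)}$ for $a\in\Lambda_A$. In particular $e^{-(2+\epsilon)\rho\circ\mu}\in L^1(G)$ for every $\epsilon>0$.
\item[(G6)] Let $\mathbf R\subset\mathbf G$ be a unipotent $k$-subgroup normalized by a split torus $\mathbf A\subset\mathbf G$. Then one element of $G$ conjugates $\mathbf A$ into $\mathbf D$ and $\mathbf R$ into $\mathbf N$. The same holds in any connected reductive $k$-group \cite{BoT}.
\end{enumerate}

\subsection{Weight vectors and the function $\kappa_V$}
For $Y\in\fa$ and $t\in\RR$, let $\fg^t$ be the sum of the weight spaces of $\fg$ whose weight takes the value $t$ at $Y$. For any $v\in V^*\setminus\{0\}$ put
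\[
F_Y(v)=\frac12\sum_t\abs t\dim(\fg^tv).
\]
If $v$ is a weight vector, the spaces $\fg_\alpha v$ lie in distinct weight spaces, so $F_Y(v)=\kappa_v(Y)$.

\begin{lemma}\label{le:spec}
Let $v\in V^*\setminus\{0\}$ and $Y\in\fa$. There is a weight vector $v'$ such that $\kappa_{v'}(Y)\le F_Y(v)$, and $\fg_\alpha v'=0$ for all $\alpha\in\Phi^+$ with $\alpha(Y)=0$. In particular $F_Y(v)\ge\kappa_V(Y)$.
\end{lemma}

\begin{proof}
The conditions $\dim(\fg^tv')\le\dim(\fg^tv)$, for all $t$, define a closed $k$-subvariety of the projective space of lines in $V^*$. It contains the $k$-point $[v]$. Let $\mathbf N_Y\subset\mathbf N$ correspond to the positive roots vanishing at $Y$. The split solvable group $\mathbf D\mathbf N_Y$ preserves each $\fg^t$, and hence this subvariety. By Borel's theorem for split solvable groups \cite[Proposition 15.2]{Bo}, it fixes a $k$-point $[v']$ there.
\end{proof}

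This proof works over any field of characteristic $0$. We shall also use the lemma over $\bar k$.

\begin{lemma}\label{le:convex}
The function $h_V=\rho_\fn-\kappa_V$ is convex. Consequently $\cC_V$ is a $W$-invariant polytope with $\cC_V=-\cC_V$, and $h_V(Y)=\max_{\nu\in\cC_V}\nu(Y)\ge0$.
\end{lemma}

\begin{proof}
The function $h_V$ is continuous, piecewise linear, even and positively homogeneous. It is $W$-invariant because the normalizer of $D$ permutes the weight vectors. So only convexity needs proof.

Fix $Y_0$. By Lemma \ref{le:spec} there is a weight vector $v$ with $\kappa_v(Y_0)=\kappa_V(Y_0)$ and $\fg_\alpha v=0$ for all positive $\alpha$ vanishing at $Y_0$. For all $Y$,
\[
h_V(Y)\ge\frac12\sum_{\alpha\in\Phi^+}\bigl(m_\alpha-\dim\fg_\alpha v-\dim\fg_{-\alpha}v\bigr)\abs{\alpha(Y)},
\]
with equality at $Y_0$. The terms with $\alpha(Y_0)=0$ are non-negative and vanish at $Y_0$. The other terms are linear near $Y_0$. Hence, near each point, $h_V$ lies above a linear function that agrees with it at that point.

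Suppose that on some segment the difference between $h_V$ and its chord had a positive maximum. At the first point where the maximum is attained, the local affine minorant of the difference must be constant. The difference is then maximal on both sides of that point, a contradiction.
\end{proof}

\section{Preliminaries on matrix coefficients}\label{sec:coef}

In this section $\cC=-\cC$ is a non-empty, compact, convex, $W$-invariant subset of $\fa^*$, and $h(Y)=\max_{\nu\in\cC}\nu(Y)$.

\subsection{Spherical functions}\label{sec:sph}
For $\nu\in\fa^*$ put
\[
\phi_\nu(g)=\int_Ke^{(\nu-\rho)(\iota(gu))}\,du .
\]
We recall the following from \cite{GV,Mac,Wal}. The function $\phi_\nu$ is bi-$K$-invariant, $\phi_{w\nu}=\phi_\nu$ for $w\in W$, and $\phi_\nu(g^{-1})=\phi_{-\nu}(g)$. The convolution algebra of compactly supported bi-$K$-invariant measures is commutative, and integration against $\phi_\nu$ is a character of it. By H\"older's inequality, $\log\phi_\nu(g)$ is convex in $\nu$. Harish-Chandra's estimate $\Xi_G\le C(1+\norm\mu)^de^{-\rho\circ\mu}$ and (G2) give
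\begin{equation}\label{for:phi}
\phi_\nu(g)\le C(1+\norm{\mu(g)})^d\,e^{(h-\rho)(\mu(g))}\qquad(\nu\in\cC).
\end{equation}

\begin{remark}\label{re:sum}
Let $V=\bigoplus V_i$. Passing from $v\in V^*$ to a non-zero component does not increase any $\dim\fg_\alpha v$, so $\kappa_V=\min_i\kappa_{V_i}$. Hence $\cC_V$ is the convex hull of the $\cC_{V_i}$, and $\Xi_V=\max_i\Xi_{V_i}$.
\end{remark}

Let $\sigma_g$ be the bi-$K$-invariant probability measure on $KgK$, and put $\theta_g=\sigma_{g^{-1}}*\sigma_g$. For a unitary representation $\pi$, the norm $\norm{\pi(\sigma_g)}$ is the supremum of $\abs{\langle\pi(g)\xi,\eta\rangle}$ over $K$-fixed vectors in the unit ball. The operator $\pi(\theta_g)$ is positive, of norm $\norm{\pi(\sigma_g)}^2$. As in \cite{CHH}, we use the following consequence of the spectral theorem:
\begin{equation}\label{for:power}
\begin{gathered}
\text{if }\langle\pi(\theta_g)^\ell\xi,\xi\rangle\le C_\xi M^{2\ell}\text{ for all }\ell\ge1\text{ and a dense set of }\xi,\\
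\text{then }\norm{\pi(\sigma_g)}\le M.
\end{gathered}
\end{equation}

\subsection{Quasi-regular representations}
Let $H\subset G$ be a closed subgroup, with left Haar measure $d_lx$ and right Haar measure $d_rx=\Delta(x)d_lx$. The measure $d_sx=\Delta(x)^{1/2}d_lx$ is invariant under inversion. The representation $\pi_{G/H}$ acts on square-integrable half-densities on $G/H$, that is, on functions on $G$ with $\xi(gx)=\Delta(x)^{-1/2}\xi(g)$ for $x\in H$. The vectors
\[
\xi_f(g)=\int_Hf(gx)\,d_sx\qquad(f\in C_c(G))
\]
are dense. With the usual normalization, $\langle\xi_f,\eta\rangle=\int_Gf\bar\eta\,dg$ (see \cite[Appendices B and E]{BHV}). Therefore
\begin{equation}\label{for:inner}
\langle\xi_{f_1},\xi_{f_2}\rangle=\int_H(f_2^**f_1)(x)\,d_sx,\qquad f^*(g)=\overline{f(g^{-1})}.
\end{equation}

The next result is a form, valid over any $k$, of the principle in \cite{LWW,BL} that the growth of $H$ controls the spectrum of $L^2(G/H)$. For bounds by positive spherical functions in general, see \cite{Co}.

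\begin{proposition}\label{po:norm}
If $\int_He^{-(\rho+h)(\mu(x))}d_sx<\infty$, then
\[
\norm{\pi_{G/H}(\sigma_g)}\le\max_{\nu\in\cC}\phi_\nu(g)\qquad\text{for all }g\in G.
\]
\end{proposition}

\begin{proof}
Let $M$ be the right-hand side. Since $\cC=-\cC$, we have $\int\phi_\nu\,d\theta_g=\phi_{-\nu}(g)\phi_\nu(g)\le M^2$ for $\nu\in\cC$.

Let $f\in C_c(G)$, and let $\Omega$ be a compact neighborhood of the identity in $B$. Choose non-negative bi-$K$-invariant $f_0,f_1\in C_c(G)$ with $f_0=f_0^*\ge\abs f$ and $f_1(yb)\ge f_0(y)$ for $y\in G$, $b\in\Omega$. Put
\[
F_\ell=f_0*\theta_g^{*\ell}*f_0,\qquad F'_\ell=f_0*\theta_g^{*\ell}*f_1 .
\]
Given $x\in G$, write $x\in KzK$ with $\log z=\mu(x)$, and choose $\nu\in\cC$ with $\nu(\mu(x))=h(\mu(x))$. We have $F'_\ell(zb)\ge F_\ell(z)=F_\ell(x)$ for $b\in\Omega$. By (G3),
\begin{align*}
CM^{2\ell}\ge\int_GF'_\ell\,\phi_\nu\,dg&=\int_BF'_\ell(b)\,e^{(\nu+\rho)(\iota(b))}d_lb\\
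&\ge F_\ell(x)\,e^{(h+\rho)(\mu(x))}\int_\Omega e^{(\nu+\rho)(\iota(b))}d_lb .
\end{align*}
As $\cC$ is compact, it follows that $F_\ell\le CM^{2\ell}e^{-(\rho+h)\circ\mu}$ with $C$ independent of $\ell$. By \eqref{for:inner} and the hypothesis,
\[
\langle\pi_{G/H}(\theta_g)^\ell\xi_f,\xi_f\rangle\le\int_HF_\ell\,d_sx\le CM^{2\ell}.
\]
Now apply \eqref{for:power}.
\end{proof}

\section{Analysis of stabilizers}

The main step toward the upper bound is the following estimate.

\begin{proposition}\label{po:growth}
Let $H=G_v$, where $v\in V^*\setminus\{0\}$. For every $\epsilon>0$,
\[
\int_He^{-((1+2\epsilon)\rho+h_V)(\mu(x))}\,d_sx<\infty .
\]
\end{proposition}

Fix $\epsilon$ and put $\omega(g)=e^{-(1+2\epsilon)\rho(\mu(g))}$. By (G1), left or right translation by elements of a compact set changes $\omega$ and $e^{-h_V\circ\mu}$ by a bounded factor. Since $H$ need not be reductive, we first integrate over unipotent groups.

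\subsection{Integrals over unipotent subgroups}

\begin{lemma}\label{le:NN}
Let $R_1\subset\bar N$ and $R_2\subset N$ be closed subgroups. Then for $a\in D$,
\[
\int_{R_1}\int_{R_2}\omega(r_1ar_2)\,dr_2\,dr_1\le Ce^{-(1+\epsilon)\rho(\log a)} .
\]
\end{lemma}

\begin{proof}
Put $I(g)=\int_N\omega(gn)\,dn$. By (G3), \eqref{for:phi} and (G5),
\[
\int_ZI(z)\,e^{(1+\epsilon)\rho(\log z)}dz=\int_G\omega\,\phi_{\epsilon\rho}\,dg<\infty .
\]
The integrand on the left changes by a bounded factor under left translation by a compact neighborhood of the identity in $Z$. It is therefore bounded. As $I$ is left $K$-invariant and right $N$-invariant, we get $I(g)\le Ce^{-(1+\epsilon)\rho(\iota(g))}$ for all $g$. Since $\iota(\bar na)=\iota(\bar n)+\log a$, (G4) proves the lemma for $R_1=\bar N$, $R_2=N$.

In general, all four groups are nilpotent and so unimodular. The integral over $\bar N\times N$ therefore equals
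\[
\int_{\bar N/R_1}\int_{R_2\backslash N}\Bigl(\int_{R_1}\int_{R_2}\omega(\bar nr_1ar_2n)\,dr_2\,dr_1\Bigr)dn\,d\bar n .
\]
Restrict $\bar n$ and $n$ to the images of compact neighborhoods of the identity. There $\omega(\bar nr_1ar_2n)\ge C^{-1}\omega(r_1ar_2)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{le:R}
Let $\mathbf R\subset\mathbf G$ be a unipotent $k$-subgroup normalized by a subtorus $\mathbf A\subset\mathbf D$, and put $\delta_R=\abs{\det\Ad|_\fr}$. For $a\in\Lambda_A$ and $Y=\log a$,
\[
\delta_R(a)^{1/2}\int_R\omega(ar)\,e^{-h_V(\mu(ar))}dr\le Ce^{(\rho_\fr-(1+\epsilon)\rho_\fn-h_V)(Y)} .
\]
\end{lemma}

\begin{proof}
By (G6) there is $g_1\in G$ conjugating $A$ into $D$ and $R$ into $N$. Put $a'=g_1ag_1^{-1}$. Then $\iota(g_1arg_1^{-1})=\log a'$ for $r\in R$. As $h_V$ is convex and $W$-invariant, (G2) gives
\[
h_V(\mu(g_1arg_1^{-1}))\ge h_V(\log a')=h_V(\mu(a')).
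\]
By (G1), $h_V(\mu(ar))\ge h_V(Y)-C$. It remains to estimate the integral of $\omega(ar)$.

Write $\fr=\fr_-\oplus\fr_0\oplus\fr_+$ according to the sign of the weights at $Y$. Let $\mathbf R_1,\mathbf R_2\subset\mathbf R$ have Lie algebras $\fr_-$ and $\fr_0\oplus\fr_+$. Multiplication $\mathbf R_1\times\mathbf R_2\to\mathbf R$ is an isomorphism of varieties: it is an open immersion, and its image is closed, being an orbit of a unipotent group in an affine variety. It carries $dr_1\,dr_2$ to a Haar measure. Moving $a$ past $r_1$ gives
\begin{equation}\label{for:split}
\delta_R(a)^{1/2}\int_R\omega(ar)\,dr=e^{\rho_\fr(Y)}\int_{R_1}\int_{R_2}\omega(r_1ar_2)\,dr_2\,dr_1,
\end{equation}
because $\delta_R(a)^{1/2}\delta_{R_1}(a)^{-1}=e^{\rho_\fr(Y)}$.

Choose $w\in G$ normalizing $D$ with $wY\in\fa^+$. Let $\mathbf M$ be the Levi subgroup whose roots are those vanishing at $wY$. It centralizes $waw^{-1}$, since $a\in\Lambda_A$. By (G6) some $m\in M$ conjugates $\Ad(w)\fr_0$ into $\mathfrak m\cap\fn$. Conjugation by $mw$ then takes $R_1$ into $\bar N$, takes $R_2$ into $N$, and takes $a$ to $waw^{-1}$. By (G1) and Lemma \ref{le:NN}, the double integral in \eqref{for:split} is at most
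\[
Ce^{-(1+\epsilon)\rho(wY)}=Ce^{-(1+\epsilon)\rho_\fn(Y)}.
\]
The data $R_1,R_2,w,m$ can be chosen to depend only on the signs of the roots at $Y$. There are finitely many sign patterns, so $C$ is independent of $a$.
\end{proof}

\subsection{Proof of Proposition \ref{po:growth}}
By (G1), convergence is unaffected by conjugating $H$ or by passing to an open subgroup of finite index. Take a Levi decomposition $\mathbf S\ltimes\mathbf R$ over $k$ of the identity component of the stabilizer, and a maximal split torus $\mathbf A$ of $\mathbf S$. After replacing $v$ by a translate, we may assume $\mathbf A\subset\mathbf D$.

On $SR$ we have $d_s(sr)=\delta_R(s)^{1/2}ds\,dr$. So the integral over $SR$ is $\int_SJ(s)\,ds$, where
\[
J(s)=\delta_R(s)^{1/2}\int_R\omega(sr)\,e^{-h_V(\mu(sr))}dr .
\]
Let $\Omega$ be as in (G5). The identity $c_1ac_2r=c_1a(c_2rc_2^{-1})c_2$ shows that $J\le CJ(a)$ on $\Omega a\Omega$. By Lemma \ref{le:R} and $\rho_\fh=\rho_\fs+\rho_\fr$,
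\begin{equation}\label{for:sum}
\int_SJ(s)\,ds\le C\sum_{a\in\Lambda_A}e^{(\rho_\fh-(1+\epsilon)\rho_\fn-h_V)(\log a)} .
\end{equation}
Let $Y=\log a$. The annihilator $\fh$ of $v$ is $\mathbf A$-stable, so $\fh=\bigoplus_t(\fh\cap\fg^t)$. Hence $\rho_\fg(Y)-\rho_\fh(Y)=F_Y(v)$. By Lemma \ref{le:spec},
\[
\rho_\fh(Y)\le2\rho_\fn(Y)-\kappa_V(Y)=\rho_\fn(Y)+h_V(Y).
\]
The sum in \eqref{for:sum} is thus at most $\sum_ae^{-\epsilon\rho_\fn(\log a)}$, which is finite. \qed

\section{Matrix coefficients of $G\ltimes V$ on $G$}\label{sec:main}

The argument has three steps.
\begin{enumerate}
\item Mackey's theory and Herz's majorization reduce the upper bound to the spaces $L^2(G/G_v)$, where Propositions \ref{po:norm} and \ref{po:growth} apply.
\item A weight vector gives a $D$-fixed point in projective space. Linearizing there yields a coefficient at least a constant times $e^{-\kappa_v\circ\mu}$.
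\item Convolution powers turn this asymptotic lower bound into an exact one.
\end{enumerate}
Fix a non-trivial unitary character $\psi$ of $k$, and identify $V^*$ with the dual group of $V$ by $v\mapsto\psi_v=\psi\circ v$.

\subsection{A lower bound from weight vectors}
The computation below follows the proof of the necessity of the temperedness criterion in \cite{BK2}.

\begin{lemma}\label{le:lower}
Let $v\in V^*$ be a weight vector and $H$ the stabilizer of the line $kv$. There is a $K$-fixed $\xi\in L^2(G/H)$ with
\[
\langle\pi_{G/H}(g)\xi,\xi\rangle\ge e^{-\kappa_v(\mu(g))}\qquad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
We have $D\subset H$. Let $\fq$ be a $D$-stable complement of $\fh$ in $\fg$. Then $\rho_\fq=\kappa_v$. Let $O$ be a small polydisc about $0$ in $\fq$, relative to a basis of weight vectors, such that $X\mapsto\exp(X)H$ is a chart on a neighborhood of its closure. In this chart $a\in D$ acts on $O\cap\Ad(a)^{-1}O$ by $\Ad(a)$. For the half-density $\zeta=1_O\abs{dX}^{1/2}$ we obtain
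\[
\langle\pi_{G/H}(a)\zeta,\zeta\rangle\ge\abs{\det\Ad(a)|_\fq}^{-1/2}\vol(O\cap\Ad(a)O)=\vol(O)\,e^{-\kappa_v(\log a)} .
\]
Write $Z=D\Omega$ with $\Omega\subset Z$ compact and containing the identity. The half-densities $\pi_{G/H}(c^{-1})\zeta$, $c\in\Omega$, are uniformly bounded and supported in one compact set. So they are all dominated by some $K$-fixed, compactly supported, continuous $\xi\ge0$.

Any $g$ lies in $KacK$ with $a\in D$, $c\in\Omega$ and $\log a-\mu(g)$ bounded. Since $\pi_{G/H}$ preserves positivity,
\[
\langle\pi_{G/H}(g)\xi,\xi\rangle\ge\langle\pi_{G/H}(a)\zeta,\zeta\rangle\ge C^{-1}e^{-\kappa_v(\mu(g))}.
\]
It remains to rescale $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
\emph{The upper bound.} Let $v\in V^*\setminus\{0\}$. The set $\cC=\cC_V+2\epsilon\conv(W\rho)$ has support function $h_V+2\epsilon\rho_\fn$. Proposition \ref{po:growth} verifies the hypothesis of Proposition \ref{po:norm} for this set and $H=G_v$. Letting $\epsilon\to0$ gives
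\begin{equation}\label{for:orbit}
\norm{\pi_{G/G_v}(\sigma_g)}\le\Xi_V(g).
\end{equation}

Let $\Pi\in\mathcal R_V$, and let $\xi,\eta$ be $K$-finite unit vectors. We may assume that $\Pi$ is separable. As in \cite{CHH}, there is $e_\xi\in C(K)$ with $\Pi(e_\xi)\xi=\xi$ and $\norm{e_\xi}_2^2=\dim\langle K\xi\rangle$, and likewise for $\eta$.

Decompose $\Pi$ as a direct integral of irreducible representations $\Pi_x$. For almost every $x$ we have $\Pi_x\in\mathcal R_V$, $\Pi_x(e_\xi)\xi_x=\xi_x$ and $\Pi_x(e_\eta)\eta_x=\eta_x$. The $G$-orbits in $V^*$ are locally closed. By Mackey's theorem \cite[Theorem 7.3.1]{Zi}, $\Pi_x|_G$ is therefore induced from a unitary representation of $G_v$ for some $v\ne0$.

View $\xi_x$ as a vector-valued function on $G$, and put
\[
\tilde\xi_x(y)=\Bigl(\int_K\norm{\xi_x(uy)}^2du\Bigr)^{1/2}.
\]
This is a $K$-fixed vector in $L^2(G/G_v)$ of norm $\norm{\xi_x}$. By Cauchy--Schwarz, $\norm{\xi_x(y)}\le\norm{e_\xi}_2\,\tilde\xi_x(y)$ almost everywhere. The same holds for $\eta_x$. Hence, by \eqref{for:orbit},
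\begin{align*}
\abs{\langle\Pi_x(g)\xi_x,\eta_x\rangle}
&\le\norm{e_\xi}_2\norm{e_\eta}_2\,\langle\pi_{G/G_v}(g)\tilde\xi_x,\tilde\eta_x\rangle\\
&\le\norm{e_\xi}_2\norm{e_\eta}_2\,\Xi_V(g)\norm{\xi_x}\norm{\eta_x}.
\end{align*}
Integrating over $x$ proves (1).

\emph{The lower bound.} Choose finitely many weight vectors $v_i$ with $\kappa_V=\min_i\kappa_{v_i}$, and let $H_i$ be the stabilizer of $kv_i$. Put
\begin{equation}\label{for:Pi0}
\Pi_0=\bigoplus_i\Ind_{G_{v_i}\ltimes V}^{G\ltimes V}(1\otimes\psi_{v_i}),\qquad
\pi_0=\bigoplus_i\pi_{G/H_i}.
\end{equation}
Then $\Pi_0|_G=\bigoplus_i\pi_{G/G_{v_i}}$. The group $V$ acts at the point $gG_{v_i}$ by the non-trivial character $\psi_{gv_i}$, so $\Pi_0\in\mathcal R_V$. Each quotient $H_i/G_{v_i}$ is abelian, hence amenable. Since induction preserves weak containment, $\pi_0$ is weakly contained in $\Pi_0|_G$ \cite[Appendices F and G]{BHV}. Thus
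\begin{equation}\label{for:chain}
\norm{\pi_0(\sigma_g)}\le\norm{\Pi_0(\sigma_g)}\le\Xi_V(g).
\end{equation}

The sum $\xi$ of the vectors given by Lemma \ref{le:lower} satisfies
\begin{equation}\label{for:low}
\langle\pi_0(y)\xi,\xi\rangle\ge e^{-\kappa_V(\mu(y))}\ge C^{-1}(1+\norm{\mu(y)})^{-d}\phi_\nu(y)
\end{equation}
for all $y\in G$ and $\nu\in\cC_V$. The second inequality is \eqref{for:phi}. Together, \eqref{for:chain} and \eqref{for:low} give (3).

Finally, integrate \eqref{for:low} against $\sigma_g^{*\ell}$. On the support of this measure $\norm{\mu(y)}\le\ell\norm{\mu(g)}$, so
\[
\norm\xi^2\norm{\pi_0(\sigma_g)}^\ell\ge C^{-1}(1+\ell\norm{\mu(g)})^{-d}\phi_\nu(g)^\ell .
\]
Taking $\ell$-th roots and letting $\ell\to\infty$ gives $\norm{\pi_0(\sigma_g)}\ge\phi_\nu(g)$ for all $\nu\in\cC_V$. Equality therefore holds throughout \eqref{for:chain}, which is (2). \qed

\subsection{Proof of Corollary \ref{cor:p}}
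The root spaces $\fg_\alpha$ with $\alpha(Y_j)\ne0$ generate the Lie algebra of the almost $k$-simple factor to which $Y_j$ belongs. So $\kappa_V(Y_j)=0$ exactly when that factor fixes a weight vector in $V^*$. Its fixed space is $D$-stable, and its representations are completely reducible. Hence this happens exactly when it fixes a non-zero vector in $V$. This proves the first assertion.

(1)$\Rightarrow$(2). Each $\kappa_v$ is linear on $\fa^+$, so $\kappa_V\ge\frac2q\rho$ on $\fa^+$. Thus $\cC_V\subset(1-\frac2q)\conv(W\rho)$. By $W$-invariance and logarithmic convexity,
\[
\Xi_V\le\phi_{(1-2/q)\rho}\le\phi_0^{2/q}\phi_\rho^{1-2/q}=\Xi_G^{2/q}.
\]

(2)$\Rightarrow$(3). This holds because $\Xi_G\in L^{2+\epsilon}(G)$ for all $\epsilon>0$.

(3)$\Rightarrow$(1). We use an interpolation argument of a known kind; compare \cite{SW,Co}. Let $r>q$, with conjugate exponent $r'$. Convolution by $\theta_g$ has norm $1$ on $L^1(G)$. It has norm at most $\Xi_G(g)^2$ on $L^2(G)$, by Proposition \ref{po:norm} with $H$ trivial and $\cC=\{0\}$. By Riesz--Thorin its norm on $L^{r'}(G)$ is at most $\Xi_G(g)^{4/r}$.

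Suppose $c=\langle\Pi_0(\cdot)\xi,\xi\rangle\in L^r(G)$, and let $\eta=\Pi_0(f)\xi$ with $f\in C_c(G)$. Then
\[
\langle\Pi_0(\theta_g)^\ell\eta,\eta\rangle=\int_G(f^**\theta_g^{*\ell}*f)\,c\le\norm f_1\norm f_{r'}\norm c_r\,\Xi_G(g)^{4\ell/r}.
\]
Such $\eta$ are dense. So \eqref{for:power} and Theorem \ref{th:main}(2) give $\Xi_V\le\Xi_G^{2/r}$. Let $\mu(g)$ tend to infinity along the ray of $Y_j$. Theorem \ref{th:main}(3) then yields $\kappa_V(Y_j)\ge\frac2r\rho(Y_j)$. Now let $r\to q$. \qed

\begin{remark}\label{re:lie}
For $k=\RR$, the paper \cite{Wang} allows any connected semisimple Lie group $G'$ with finite center, acting continuously on $V$. The homomorphism $G'\to GL(\fg\oplus V)$ has finite kernel, and its image is the identity component of a group $G=\mathbf G(\RR)$ as above. Stabilizers in $G'$ map with finite kernel onto subgroups of finite index in the stabilizers in $G$. So Proposition \ref{po:growth} holds for $G'$. Sections \ref{sec:coef}, \ref{sec:main} and \ref{sec:kaz} then apply to $G'$ as written, with $D=\exp\fa$. Our results thus hold for $G'$, with $\Xi_V$ pulled back from $G$.
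\end{remark}

\section{Reduction to extremal weights}

Until Section \ref{sec:hwproof} we work over $\bar k$, and we allow $\mathbf G$ to be any connected reductive group. Let $\mathbf T$ be a maximal torus, $\Sigma\supset\Sigma^+$ the roots and the positive roots, $\rho_\Sigma$ the half sum of $\Sigma^+$, and $Y\in X_*(\mathbf T)\otimes\RR$. For a $\mathbf T$-weight vector $v$ in a representation,
\[
\kappa_v(Y)=\frac12\sum_{\beta\in\Sigma,\ \fg_\beta v\ne0}\abs{\beta(Y)}=\rho_{T_{[v]}(\mathbf G[v])}(Y),
\]
where $T_xX$ denotes the tangent space of $X$ at $x$.

Let $E$ be irreducible with highest weight $\lambda$. A weight vector in $E$ is \emph{extremal} if its weight is a Weyl conjugate of $\lambda$. Let $m(Y)$ be the minimum of $\kappa_v(Y)$ over extremal $v$. This function is Weyl invariant.

Let $\rho_\lambda$ be the half sum of the positive roots orthogonal to $\lambda$, and $\rho_\lambda^+$ its dominant Weyl conjugate. If $v$ has weight $\lambda$, then $\fg_\beta v\neq0$ exactly when $\langle\lambda,\beta^\vee\rangle<0$. Hence
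\[
\kappa_v(Y)=\frac12\sum_{\beta\in\Sigma^+}\abs{\beta(Y)}-\max_{w\lambda=\lambda}(w\rho_\lambda)(Y).
\]
Minimizing over the Weyl orbit of $Y$ gives
\begin{equation}\label{for:m}
m(Y)=(\rho_\Sigma-\rho_\lambda^+)(Y)\qquad\text{for dominant }Y.
\end{equation}
Theorem \ref{th:hw} rests on the following inequality.

\begin{proposition}\label{po:ext}
For every weight vector $v\in E$ and every $Y$, one has $\kappa_v(Y)\ge m(Y)$.
\end{proposition}

\subsection{Fixed points and rational maps}
Koll\'ar and Szab\'o \cite{KS} transport fixed points along equivariant rational maps by blowing up and inducting on dimension. We use their device. By choosing a median weight at each step, we also keep control of the tangent weights.

\begin{lemma}\label{le:median}
Let $\mathbf M\supset\mathbf T$ be a connected linear algebraic group. Let $X$ be a smooth irreducible $\mathbf M$-variety, $x\in X$ a $\mathbf T$-fixed point, and $f$ an equivariant rational map from $X$ to a projective $\mathbf M$-variety $X'$. For each $Y$ there is a $\mathbf T$-fixed point $x'\in X'$ with
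\[
\rho_{T_{x'}(\mathbf Mx')}(Y)\le\rho_{T_xX}(Y).
\]
\end{lemma}

\begin{proof}
We induct on $\dim X$. Put $O=\mathbf Mx$. If $O$ is open, it lies in the domain of $f$, because that domain is open, dense and $\mathbf M$-stable. Take $x'=f(x)$. Then $T_{x'}(\mathbf Mx')$ is a quotient of the $\mathbf T$-module $T_xX$, and we are done.

Otherwise, delete $\overline O\setminus O$ from $X$ and blow up $O$. The exceptional divisor $X_1$ is the bundle of lines in the normal bundle of $O$. It is a smooth irreducible $\mathbf M$-variety of dimension $\dim X-1$. The blow-up is smooth and $X'$ is projective, so $f$ is defined at the generic point of $X_1$. It restricts to an equivariant rational map from $X_1$ to $X'$.

Let $\chi_1,\dots,\chi_r$ be the weights of $\mathbf T$ on $T_xX/T_xO$. Number them so that $\chi_1(Y)$ is a median of the numbers $\chi_i(Y)$. Let $x_1\in X_1$ be a line of weight $\chi_1$ over $x$. The weights of $T_{x_1}X_1$ are those of $T_xO$ together with $\chi_i-\chi_1$ for $i\ge2$. A median minimizes $t\mapsto\sum_i\abs{\chi_i(Y)-t}$, so
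\[
\sum_i\abs{\chi_i(Y)-\chi_1(Y)}\le\sum_i\abs{\chi_i(Y)}.
\]
Thus $\rho_{T_{x_1}X_1}(Y)\le\rho_{T_xX}(Y)$. Apply the induction hypothesis to $(X_1,x_1)$.
\end{proof}

\subsection{Proof of Proposition \ref{po:ext}}
We induct on the semisimple rank of $\mathbf G$. There is nothing to prove for a torus. Let $\chi$ be the weight of $v$.

\smallskip
\noindent\textbf{Case 1.} \emph{$\chi$ is not orthogonal to all coroots.}
Let $\mathbf Q=\mathbf M\mathbf U$ be the proper parabolic subgroup with roots $\{\beta:\langle\chi,\beta^\vee\rangle\ge0\}$, where $\mathbf M\supset\mathbf T$ is the Levi factor. Let $\bar{\mathbf U}$ be opposite to $\mathbf U$. Put $x=[v]$ and $X=\mathbf Qx$. By the representation theory of $\mathfrak{sl}_2$, we have $\fg_\beta v\ne0$ whenever $\langle\chi,\beta^\vee\rangle<0$. Therefore
\[
\kappa_v(Y)=\rho_{\bar\fu}(Y)+\rho_{T_xX}(Y).
\]

We have $E=E^{\mathbf U}\oplus\bar\fu E$. The $\mathbf M$-module $E^{\mathbf U}$ is irreducible, and its extremal vectors are extremal in $E$. The projection $E\to E^{\mathbf U}$ is $\mathbf M$-equivariant and $\bar{\mathbf U}$-invariant. It does not vanish identically on $\mathbf Qv$, since $\bar{\mathbf U}\mathbf Q$ is dense in $\mathbf G$ and $\mathbf Gv$ spans $E$. It thus defines an $\mathbf M$-equivariant rational map from $X$ to $\PP(E^{\mathbf U})$.

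Write $\kappa^M$ for $\kappa$ computed with respect to $\mathbf M$. Lemma \ref{le:median} gives a weight vector $v_1\in E^{\mathbf U}$ with $\kappa^M_{v_1}(Y)\le\rho_{T_xX}(Y)$. By induction there is an extremal $v_2\in E^{\mathbf U}$ with $\kappa^M_{v_2}(Y)\le\kappa^M_{v_1}(Y)$. Since $\fu v_2=0$,
\[
m(Y)\le\kappa_{v_2}(Y)\le\rho_{\bar\fu}(Y)+\kappa^M_{v_2}(Y)\le\kappa_v(Y).
\]

\noindent\textbf{Case 2.} \emph{$\chi$ is orthogonal to all coroots.}
After applying a Weyl group element to both $v$ and $Y$, we may assume that $Y$ is dominant. The set $\Gamma=\{\beta:\fg_\beta v\ne0\}$ satisfies $\Gamma=-\Gamma$, again by the theory of $\mathfrak{sl}_2$. So on the dominant chamber $\kappa_v$ equals the linear form $\gamma=\sum_{\beta\in\Gamma\cap\Sigma^+}\beta$. Expand in the simple roots:
\[
\gamma-\rho_\Sigma+\rho_\lambda^+=\sum_jc_j\beta_j .
\]
By \eqref{for:m}, it suffices to show that every $c_j\ge0$. Note that $c_j=\kappa_v(Z_j)-m(Z_j)$, where $Z_j$ is the $j$-th fundamental coweight. If $\Gamma$ contains no simple root, then $v$ is a highest weight vector and we are done. So let $\beta_i\in\Gamma$.

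Let $j\ne i$ and $0\ne e\in\fg_{\beta_i}$. Let $\ell\ge1$ be maximal with $v'=e^\ell v\ne0$. Then $[v']$ is the limit of $[\exp(se)v]$ as $s\to\infty$. The elements $\exp(se)$ preserve the spaces $\fg^t$ defined by $Z_j$. Ranks cannot increase in the limit, so $F_{Z_j}(v')\le F_{Z_j}(v)$. The weight $\chi+\ell\beta_i$ of $v'$ falls under Case 1. Hence
\[
m(Z_j)\le\kappa_{v'}(Z_j)\le\kappa_v(Z_j),
\]
that is, $c_j\ge0$. If $\Gamma$ contains a second simple root, the same argument gives $c_i\ge0$.

Suppose finally that $\beta_i$ is the only simple root in $\Gamma$. For $j\ne i$, the vector $v$ is fixed by the root subgroups of $\pm\beta_j$. So the reflection in $\beta_j$ preserves $\Gamma$. It preserves $\Gamma\cap\Sigma^+$ as well, because $\beta_j\notin\Gamma$. Thus $\langle\gamma,\beta_j^\vee\rangle=0$ for $j\ne i$. Now $\gamma$ is a non-zero sum of positive roots, and its inner product with itself is positive. So the integer $\langle\gamma,\beta_i^\vee\rangle$ is at least $1$. Since $\rho_\lambda^+$ is dominant,
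\[
0\le\langle\gamma-\rho_\Sigma+\rho_\lambda^+,\beta_i^\vee\rangle
=2c_i+\sum_{j\ne i}c_j\langle\beta_j,\beta_i^\vee\rangle\le2c_i .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th:hw}}\label{sec:hwproof}
We return to the group $\mathbf G$ over $k$. Let $E_1,\dots,E_r$ be the distinct irreducible constituents of $V^*\otimes\bar k$. Let $\lambda$ be the sum of their highest weights, and $E$ the irreducible module of highest weight $\lambda$. The roots orthogonal to $\lambda$ form $\Sigma_{V^*}=w_0\Sigma_V$, where $w_0$ is the longest element of the Weyl group of $\Sigma$. Hence $\nu_V=\rho_\lambda^+|_\fa$. Also $\rho=\rho_\Sigma|_\fa$, and the elements of $\fa^+$ are dominant for $\Sigma$.

Let $v\in V^*$ be a weight vector. Its orbit spans $V^*$, so its image $v_i$ under a surjection of modules $V^*\otimes\bar k\to E_i$ is non-zero. The Cartan product $\tilde v=v_1\cdots v_r\in E$ is non-zero too, being a product in the integral domain of regular functions on $\mathbf G$ modulo a maximal unipotent subgroup. Every element of $\fg\otimes\bar k$ that kills $v$ kills $\tilde v$. Thus $F_Y(\tilde v)\le F_Y(v)=\kappa_v(Y)$. Lemma \ref{le:spec} over $\bar k$, Proposition \ref{po:ext} and \eqref{for:m} now give
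\[
\kappa_v(Y)\ge m(Y)=(\rho-\nu_V)(Y)\qquad(Y\in\fa^+).
\]
So $h_V\le\nu_V$ on $\fa^+$. It follows that $\cC_V\subset\conv(W\nu_V)$, and $\Xi_V\le\phi_{\nu_V}$.

Now let $\mathbf G$ be quasi-split. The Galois group then preserves $\Sigma^+$ and fixes $\rho_\lambda$, and $W$ is the Galois-fixed subgroup of the Weyl group of $\Sigma$. The shortest element carrying $\rho_\lambda$ to $\rho_\lambda^+$ is unique, hence lies in $W$. So $\rho_\lambda|_\fa\in W\nu_V$. In the same way $\rho_L|_\fa\in W\nu_V$, where $\rho_L$ is the half sum of $\Sigma_V\cap\Sigma^+$.

Choose an $N$-fixed weight vector $v\in V^*$. Over $\bar k$ it is a sum of highest weight vectors. It is therefore killed by the root spaces of all positive roots and of all roots orthogonal to $\lambda$. Consequently
\[
h_V(Y)\ge\rho_\fn(Y)-\kappa_v(Y)\ge\rho_\lambda(Y)\qquad(Y\in\fa).
\]
Thus $\nu_V\in\cC_V$. This gives $h_V=\nu_V$ on $\fa^+$ and $\Xi_V=\phi_{\nu_V}$.

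Finally, the positive $K$-fixed unit vector of $L^2(G/P)$ is $g\mapsto e^{(\rho_L-\rho)(\iota(g))}$. Its coefficient at $g^{-1}$ is $\phi_{\rho_L|_\fa}(g)=\phi_{\nu_V}(g)$. This coefficient is real, so it takes the same value at $g$. \qed

\section{Examples}\label{sec:ex}

\begin{example}
Let $G=SL_n(k)$, and let $V$ be irreducible with highest weight $(l_1\ge\dots\ge l_n)$. Suppose the distinct values of the $l_i$ occur $n_1,\dots,n_r$ times. Then $\nu_V$ is the decreasing rearrangement of the $r$ strings $\frac{n_i-1}2,\frac{n_i-3}2,\dots,\frac{1-n_i}2$ taken together. If $s_j$ is the sum of its first $j$ entries, then
\[
p(G,V)=\max_{1\le j<n}\frac{2j(n-j)}{j(n-j)-2s_j}.
\]
If the $l_i$ are distinct, then $\Xi_V=\Xi_G$. For $V=\mathrm{Sym}^l(k^n)$ we get $p(G,V)=2(n-1)$ for every $l\ge1$. For $k\ne\CC$ the corresponding value of $p_{\rm W}$ is $\frac2l\lfloor n^2/4\rfloor3^{N-2}$, with $N=\binom{n+l-1}{l}$. For the adjoint representation with $n\ge3$, the multiplicities are $1,n-2,1$, and $p(G,V)=n-1$.
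\end{example}

\begin{example}
Let $G=Sp_{2n}(k)$ and $V=\mathrm{Sym}^l(k^{2n})$ with $l\ge1$. Then $\rho=(n,\dots,1)$ and $\nu_V=(n-1,\dots,0)$. So $\kappa_V(Y)=\sum_i\abs{y_i}$ and $p(G,V)=2n$. The bound $2n$ obtained for $l=1$ in \cite[\S8]{Wang} is therefore optimal.
\end{example}

\begin{example}\label{ex:unitary}
Let $k=\RR$, let $L=\RR$, $\CC$ or $\HH$, and put $e=\dim_\RR L$. Let $G$ be $SO(n,m)$, $SU(n,m)$ or $Sp(n,m)$ accordingly, acting on $V=L^{n+m}\cong V^*$. Assume for brevity that $e(m-n)\ge2$.

The weights of $V$ are $\pm y_i$, $1\le i\le n$, each with multiplicity $e$, and $0$ with multiplicity $e(m-n)$. For $v\neq0$, the space $\fg v$ is the real hyperplane orthogonal to $v$ for the real part of the defining form. If $v$ has weight $\chi$, the weights of $\fg v$ are thus those of $V$ with one copy of $-\chi$ removed. With $c=\abs{\chi(Y)}$ we find
\[
\kappa_v(Y)=e\sum_i\max(\abs{y_i},c)+\Bigl(\frac{e(m-n)}2-1\Bigr)c .
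\]
The minimum is attained at $\chi=0$, so $\kappa_V(Y)=e\sum_i\abs{y_i}$. Since $2\rho=\sum_i\bigl(e(m+n+2-2i)-2\bigr)y_i$, we obtain $p(G,V)=m+n-2/e$. The table compares this with the bounds found by special arguments in \cite[\S8]{Wang}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$G$ & $SO_0(1,m)$ & $SU(n,m)$ & $Sp(n,m)$\\ \hline
bound in \cite{Wang} & $2(m-1)$ & $2(m+n-1)$ & $\frac{4m+4n-2}3$\\
$p(G,V)$ & $m-1$ & $m+n-1$ & $m+n-\frac12$
\end{tabular}
\end{center}
The orbits are known in these cases, so the exponents could also be computed from \cite{BK1,BL}. For $Sp(1,m)$ one has $\rho-\nu_V=2y_1$, while $\kappa_V=4y_1$. So the equality in Theorem \ref{th:hw} can fail when $\mathbf G$ is not quasi-split.
\end{example}

\section{Kazhdan constants}\label{sec:kaz}

\begin{proof}[Proof of Proposition \ref{po:kaz}]
Let $\Pi\in\mathcal R_V$ and $\norm\xi=1$. By Theorem \ref{th:main},
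\[
\int\norm{\Pi(s)\xi-\xi}^2d\sigma_g(s)=2-2\operatorname{Re}\langle\Pi(\sigma_g)\xi,\xi\rangle\ge2-2\,\Xi_V(g).
\]
This gives the lower bound for $\tau(KgK)$.

For the upper bound take $\Pi_0$ from \eqref{for:Pi0}. Let $T$ be the restriction of $\Pi_0(\sigma_g)$ to the $K$-fixed vectors. It has norm $\Xi_V(g)$. It is normal, because $\sigma_g$ and $\sigma_{g^{-1}}$ commute. So there are $K$-fixed unit vectors $\xi_\ell$ with $\abs{\langle T\xi_\ell,\xi_\ell\rangle}\to\Xi_V(g)$. As $\Pi_0|_G$ preserves positivity, the vectors $\eta_\ell=\abs{\xi_\ell}$ satisfy
\[
\abs{\langle T\xi_\ell,\xi_\ell\rangle}\le\langle T\eta_\ell,\eta_\ell\rangle\le\Xi_V(g).
\]
For every $s\in KgK$ we have $\norm{\Pi_0(s)\eta_\ell-\eta_\ell}^2=2-2\langle T\eta_\ell,\eta_\ell\rangle$. This tends to $2-2\,\Xi_V(g)$.
\end{proof}

\begin{remark}
Each element of $KgK$ is a product of three elements of $K\cup\{g\}$, and the vectors $\eta_\ell$ are $K$-fixed. For the sets $K\cup\{g\}$, of the kind considered in \cite[\S9]{Wang}, it follows that
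\[
\tfrac13\sqrt{2-2\,\Xi_V(g)}\le\tau(K\cup\{g\})\le\sqrt{2-2\,\Xi_V(g)} .
\]
\end{remark}

\end{document}
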